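\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SX}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Regularity in the Obstacle Problem for General Non-divergence Operators of H\"ormander type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the obstacle problem for $\sum a_{ij}X_iX_j+\sum b_iX_i+X_0$, where $X_0,\dots,X_q$ are arbitrary smooth vector fields satisfying H\"ormander's condition and the coefficients are Dini continuous. For every order $\gamma\in(0,2]$ we prove that the solution inherits the intrinsic regularity of the obstacle. This holds in the interior and, for evolution operators, up to the initial state. Frentz \cite{F} obtained such results on Carnot groups, with $X_0=-\partial_t$ and H\"older coefficients, and left open whether the group can be dispensed with and whether a general drift can be allowed. Both questions are answered affirmatively. The bound on the second derivatives is also proved for obstacle problems without a sign condition.
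\end{abstract}

\section{Introduction}

Let $D\subset\R^n$ be open and bounded, and let $X=\{X_0,X_1,\dots,X_q\}$, $q\ge1$, be real $C^\infty$ vector fields on $D$. This paper is concerned with the operator
\begin{equation}\label{op}
\HH=\sum_{i,j=1}^q a_{ij}(x)X_iX_j+\sum_{i=1}^q b_i(x)X_i+X_0
\end{equation}
and the obstacle problem
\begin{equation}\label{obs}
\max\{\HH u-f,\ \varphi-u\}=0,
\end{equation}
where $f$ and $\varphi$ are continuous and bounded. The only assumption on the vector fields is that
\begin{equation}\label{hor}
\mathrm{Lie}[X_0,X_1,\dots,X_q]\ \text{ has rank $n$ at every point of $D$.}
\end{equation}
Thus \eqref{op} includes stationary operators ($X_0=0$), parabolic operators ($X_0=-\partial_t$) and operators of Kolmogorov type. The matrix $a=\{a_{ij}\}$ is symmetric and, for some $\Lambda\geq 1$,
\begin{equation}\label{ell}
\Lambda^{-1}I\le a(x)\le\Lambda I,\qquad |b_i(x)|\le\Lambda .
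\end{equation}
We also assume the Dini condition
\begin{equation}\label{dini}
|a_{ij}(x)-a_{ij}(y)|+|b_i(x)-b_i(y)|\le\omega(|x-y|),\qquad\int_0^1\frac{\omega(s)}{s}\,ds<\infty,
\end{equation}
where $\omega$ is nondecreasing and, without loss of generality, $\omega(s)\ge s$. The control distance is locally bounded by a power of the Euclidean distance, so intrinsically H\"older continuous coefficients satisfy \eqref{dini} locally. We put
\[
\|f\|_\omega=\sup|f|+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad
Ju=\big(u,\ X_iu,\ X_iX_ju,\ X_0u\big)_{i,j=1}^q .
\]
The Sobolev--Stein space $\SX^p_X$ consists of the functions with $Ju\in L^p$, and is normed by $\|\,|Ju|\,\|_{L^p}$. The spaces $\CC^\gamma_X$ are defined in Subsection \ref{spaces}. They are $\CC_X^{0,\gamma}$ for $\gamma\le1$ and $\CC_X^{1,\gamma-1}$ for $1<\gamma<2$.

A continuous function $u$ is a \emph{strong solution} of \eqref{obs} if $u\in\SX^1_{X,loc}$ and \eqref{obs} holds a.e. It is a \emph{viscosity solution} if $u\ge\varphi$ and, in the viscosity sense, $\HH u\le f$ everywhere and $\HH u\ge f$ in $\{u>\varphi\}$. Here $\HH u\ge f$ means that $\HH\phi(x)\ge f(x)$ whenever $\phi$ is smooth and $u-\phi$ has a local maximum at $x$, and $\HH u\le f$ is defined symmetrically. A constant which depends on $\HH$ does so only through $X$, $\Lambda$ and $\omega$. Our main results are the following three theorems.

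\begin{theorem}\label{T1}
Assume \eqref{hor}--\eqref{dini}, let $D'\subset\subset D$, and let $u$ be a bounded strong or viscosity solution of \eqref{obs} in $D$.
\begin{itemize}
\item[i)] If $0<\gamma<2$ and $\varphi\in\CC_X^\gamma(D)$, then $u\in\CC_X^\gamma(D')$ and
\[
\|u\|_{\CC_X^\gamma(D')}\le c(\HH,\gamma,D,D')\big(\sup|u|+\sup|f|+\|\varphi\|_{\CC^\gamma_X(D)}\big).
\]
\item[ii)] If $\varphi\in\SX_X^\infty(D)$ and $\|f\|_\omega<\infty$, then $u\in\SX_X^\infty(D')$ and
\[
\|u\|_{\SX_X^\infty(D')}\le c(\HH,D,D')\big(\sup|u|+\|f\|_\omega+\|\varphi\|_{\SX^\infty_X(D)}\big).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{hor}--\eqref{dini}, and assume that one of the coordinates, denoted by $t$, satisfies $X_1t=\dots=X_qt=0$ and $X_0t=-1$. Let $g$ be continuous in $D$. Let $u\in C(D\cap\{t\ge0\})$ be a bounded strong or viscosity solution of \eqref{obs} in $D\cap\{t>0\}$, with $u=g$ on $D\cap\{t=0\}$. Extend $u$ by $g$ to $D\cap\{t<0\}$. Then i) and ii) of Theorem \ref{T1} hold for every $D'\subset\subset D$, provided that $g$ belongs to the same space as $\varphi$ and that its norm is added to the right hand side.
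\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{hor}--\eqref{dini}, and let $D'\subset\subset D$, $1<p<\infty$, $K\ge0$ and $\|f\|_\omega<\infty$. If $u\in\SX^p_{X,loc}(D)\cap L^p(D)$ satisfies
\[
\HH u=f\quad\text{a.e. in }\{|Ju|>K\},
\]
then $u\in\SX_X^\infty(D')$ and
\[
\|u\|_{\SX_X^\infty(D')}\le c(\HH,p,D,D')\big(\|u\|_{L^p(D)}+K+\|f\|_\omega\big).
\]
\end{theorem}

Theorem \ref{T3} covers the no-sign obstacle problem. Suppose that $u\in\SX^p_{X,loc}$ and
\begin{equation}\label{nosign}
\HH u=f+\HH v\quad\text{a.e. in }\{u\ne\varphi\},\qquad\text{where }v,\varphi\in\SX^\infty_X,\ \|f\|_\omega<\infty .
\end{equation}
Since $Ju=J\varphi$ a.e.\ on $\{u=\varphi\}$, the theorem applies to $u-v$, and so $u\in\SX^\infty_{X,loc}$. Problems with two obstacles are covered in the same way.

We next describe earlier work on the problem with a sign. Bounded second derivatives were obtained for sub-Laplacians on Carnot groups by Danielli, Garofalo and Salsa \cite{DGS}. Operators of Kolmogorov type were treated by Frentz, Nystr\"om, Pascucci and Polidoro \cite{FNPP} in the interior, and by Nystr\"om, Pascucci and Polidoro \cite{NPP} near the initial state. The results closest to Theorems \ref{T1} and \ref{T2} are those of Frentz \cite{F}. There $X_1,\dots,X_q$ generate a Carnot group, $X_0=-\partial_t$, the coefficients and $f$ are H\"older continuous, and the obstacle lies in $\CC_X^{m,\alpha}$ with $m\in\{0,1,2\}$ and $0<\alpha<1$. Existence of strong solutions is studied in \cite{FGN} and \cite{FG}.

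The regularity results just listed all rely on a group of translations. Theorems \ref{T1} and \ref{T2} need none, and they allow any drift. These are the two extensions proposed in \cite[Section 7]{F}. The theorems improve on \cite{F} in its own setting as well. The coefficients need only be Dini continuous, and Lipschitz obstacles are included. For a bound in $\SX_X^\infty$ it is enough that the obstacle and the initial datum lie in $\SX^\infty_X$, rather than in $\CC_X^{2,\alpha}$.

For the problem without a sign, optimal regularity is due to Andersson, Lindgren and Shahgholian \cite{ALS1,ALS2} for the Laplace and heat operators. The formulation in which the second derivatives are merely bounded where the equation fails was introduced by Figalli and Shahgholian \cite{FS}, for fully nonlinear uniformly elliptic equations. Indrei and Minne \cite{IM} extended it to variable coefficients. The only subelliptic result known to us is that of Magnani and Minne \cite{MM}, for the sub-Laplacian of a stratified group. Its regularity assertion is the case $X_0=0$, $a=I$, $b=0$, $f=\varphi=0$ of \eqref{nosign} on such a group.

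The proofs use the Rothschild--Stein lifting, which is harmless since all our hypotheses lift and all our conclusions descend. For Theorem \ref{T3} we approximate $u$ by polynomials at successive scales, in the manner of Caffarelli \cite{C}. We borrow from \cite{ALS1,FS,MM} the idea that the coincidence set is thin when the approximating polynomial is large. Here this idea takes the form of three recursive inequalities, which need neither BMO estimates nor exact invariance. For Theorems \ref{T1} and \ref{T2} we compare $u$ with solutions of $\HH h=0$ in the lens-shaped domains of Bony \cite{B}, and we regard $\{t\le0\}$ as part of the coincidence set. No Harnack inequality is used, which matters in the presence of a general drift.

Section 2 contains definitions and the lifting. Section 3 contains estimates for $\HH$, and Theorem \ref{T3} is proved in Section 4. Section 5 provides the comparison estimates for the obstacle problem, from which Theorems \ref{T1} and \ref{T2} are deduced in Section 6. Section 7 discusses sharpness and open problems.

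\section{Preliminaries}

\subsection{Function spaces}\label{spaces}

Set $w_0=2$ and $w_1=\dots=w_q=1$. A Lipschitz curve $\sigma:[0,1]\to D$ is \emph{$r$-admissible} if $\sigma'=\sum_{i=0}^q\alpha_iX_i(\sigma)$ a.e., with measurable controls $|\alpha_i|\le r^{w_i}$. The control distance $d(x,y)$ is the infimum of the $r$ for which such a curve joins $x$ to $y$.

Let $D'\subset D$. For $0<\gamma\le1$, $\CC^\gamma_X(D')$ consists of the bounded functions with $|u(x)-u(y)|\le Md(x,y)^\gamma$. For $1<\gamma<2$ it consists of the bounded functions which have bounded derivatives $X_1u,\dots,X_qu$ along the integral curves, and which satisfy
\begin{equation}\label{taylor}
\Big|u(\sigma(1))-u(\sigma(0))-\sum_{i=1}^qX_iu(\sigma(0))\int_0^1\alpha_i\,ds\Big|\le Mr^\gamma
\end{equation}
for all $r$-admissible curves with end points in $D'$. The norm is the sum of the suprema involved and the best $M$. Condition \eqref{taylor} implies that $X_iu$ is locally in $\CC_X^{\gamma-1}$. To see this, prolong $\sigma$ by the flow of $X_i$ for time $r$, and apply \eqref{taylor} to both pieces and to their union. The result is $r|X_iu(\sigma(1))-X_iu(\sigma(0))|\le cMr^\gamma$.

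\begin{remark}\rm
In the setting of \cite{F}, $d$ is locally comparable to the parabolic Carnot--Carath\'eodory distance, and $\int\alpha_i$ is the increment of $x_i$. Hence our spaces agree locally with those used there. Coefficients and data given on $\Omega\times(0,T]$ extend to negative times by even reflection, which maps $\CC_X^{2,\alpha}$ into $\SX_X^\infty$ and preserves $\CC_X^{0,\alpha}$ and $\CC_X^{1,\alpha}$. Also, $\sup|u|$ is controlled by the data through the maximum principle. Thus Theorems \ref{T1} and \ref{T2} contain Theorems 1.1 and 1.2 of \cite{F}.
\end{remark}

We shall use three standard facts. First, by Friedrichs' commutator lemma, the Euclidean mollifications of $u\in\SX^p_X$ converge to $u$ in $\SX^p_{X,loc}$ if $1\le p<\infty$. If $p=\infty$ their norms are locally bounded by $c\|u\|_{\SX^\infty_X}$. Second, $X_iv=0$ a.e.\ on $\{v=0\}$ if $v,X_iv\in L^1_{loc}$. Applied twice, this gives $Jv=0$ a.e.\ on $\{v=0\}$ for $v\in\SX^1_{X,loc}$. Third, for smooth $\phi$,
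\begin{equation}\label{max}
\HH\phi(x)\le0\quad\text{if $\phi$ has a local maximum at $x$.}
\end{equation}
In the setting of Theorem \ref{T2}, a local maximum relative to $\{t\le t(x)\}$ suffices in \eqref{max}. The reason is that the flows of $\sum_{i\geq1}\mu_iX_i$ preserve $t$, while the forward flow of $X_0$ decreases it.

\subsection{Lifting and rescaling}

Fix $x_0\in D$ and an integer $s\ge3$ such that the commutators of weight at most $s$ span $\R^n$ near $x_0$. Let $\G=(\R^N,\circ,\delta_r)$ be the free nilpotent group with left invariant generators $Y_i$ of weight $w_i$, $0\le i\le q$, in which all commutators of weight larger than $s$ vanish. We use exponential coordinates $z$, with $z_1,\dots,z_q$ the coordinates of weight one. We write $Q$ for the homogeneous dimension and $\BB_r=\delta_r\big((-1,1)^N\big)$. Note that $N>q+1$ and $Q>2$.

The following theorem is from \cite{RS,NSW}. For the case with drift see \cite{BBP} and \cite[Sections 3.1, 3.2]{BZ}.

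\begin{theorem}\label{lift}
On a neighborhood $W$ of $(x_0,0)$ in $\R^n\times\R^{N-n}$ there are smooth vector fields $\tilde X_i=X_i+\sum_l\mu_{il}(x,y)\partial_{y_l}$ which satisfy H\"ormander's condition. There are also local coordinates $z=\Theta_\xi(\eta)$, smooth in $(\xi,\eta)$ and with $\Theta_\xi(\xi)=0$, such that:
\begin{itemize}
\item[a)] in these coordinates, the Taylor expansion of $\tilde X_i-Y_i$ at $0$ contains only terms of homogeneous degree at most $w_i-1$;
\item[b)] for small $r$, the set $B_r(\xi)=\Theta_\xi^{-1}(\BB_r)$ lies between the control balls of $\tilde X$ with center $\xi$ and radii $r/c$ and $cr$.
\end{itemize}
\end{theorem}

Regard the coefficients, the data and $u$ as functions on $W$ which do not depend on $y$, and define $\tilde\HH$ and $\tilde J$ by means of $\tilde X$. Then $\tilde Ju=Ju$, so strong solutions lift and bounds in $\SX^p$ pass in both directions. Admissible curves project to admissible curves with the same controls, and short admissible curves can be lifted. The conditions defining $\CC^\gamma_X$ are trivial for $r$ bounded away from zero. Hence bounds in $\CC^\gamma$ also pass locally in both directions.

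Viscosity inequalities lift too. Let $\HH u\geq f$, and let $\phi$ touch $u$ from above at $(\bar x,\bar y)$. Put $\phi_\eps=\phi+\eps|y-\bar y|^2$ and $\psi(x)=\min_y\phi_\eps(x,y)$, the minimum being taken near $\bar y$. By the implicit function theorem $\psi$ is smooth near $\bar x$, and it touches $u$ from above at $\bar x$. As $\phi_\eps-\psi$ has a local minimum at $(\bar x,\bar y)$, we get $\tilde\HH\phi_\eps\ge\HH\psi\ge f$ there. Now let $\eps\to0$.

By a covering argument it therefore suffices to prove our theorems near $(x_0,0)$ for the lifted operator. \emph{From now on we work in $W$ and omit the tildes.} Centers of balls range over a fixed compact subset of $W$. Radii are at most $r_0\le1$, where $r_0$ will be decreased finitely many times. The constants $c$ and $r_0$ depend only on $\HH$, on this compact set, and on the parameters $p,\gamma,\lambda$. The set $B_r(\xi)$ has measure comparable to $r^Q$ and Euclidean diameter at most $cr$, and Lebesgue's differentiation theorem holds for these sets.

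Given $\xi$, we identify functions near $\xi$ with functions of $z=\Theta_\xi(\cdot)$, and we set
\[
\|v\|_{p,r}=\Big(|\BB_r|^{-1}\int_{\BB_r}|v|^p\,dz\Big)^{1/p}.
\]
For technical reasons we consider $\HH_\lambda=\HH-\lambda$, where $\lambda\ge0$ is a constant. The \emph{rescaling at $(\xi,r)$} is defined by
\[
\hat v=v\circ\delta_r,\qquad \hat X_i\hat v=r^{w_i}\widehat{X_iv},\qquad
\hat\HH_\lambda\hat v=r^2\widehat{\HH_\lambda v}.
\]
Explicitly, $\hat\HH_\lambda=\sum\hat a_{ij}\hat X_i\hat X_j+r\sum\hat b_i\hat X_i+\hat X_0-r^2\lambda$. By Theorem \ref{lift} a),
\begin{equation}\label{close}
\|\hat X_i-Y_i\|_{C^k(\overline{\BB_2})}\le c_kr,\qquad k=0,1,\dots
\end{equation}

For a constant matrix $A$ as in \eqref{ell}, put $L_A=\sum A_{ij}Y_iY_j+Y_0$. Since $\G$ is free, the assignment $Y_0\mapsto Y_0$, $Y_i\mapsto\sum_j(A^{1/2})_{ij}Y_j$ defines an automorphism $T_A$ of $\G$. It is linear, commutes with the dilations, depends continuously on $A$, and satisfies $L_I(v\circ T_A)=(L_Av)\circ T_A$. Consequently two classical results for $L_I$ hold uniformly in $A$.

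First, by H\"ormander's theorem \cite{H}, distributional solutions of $L_Av=0$ in $\BB_{1/4}$ are smooth and
\begin{equation}\label{hypo}
\|v\|_{C^3(\BB_{1/8})}\le c\|v\|_{L^1(\BB_{1/4})}.
\end{equation}
Second, by \cite[Theorem 2.1]{Fo}, there is a function $\Gamma_A$, homogeneous of degree $2-Q$ and smooth away from $0$, such that $-L_A\Gamma_A$ is the unit mass at $0$. Its derivatives are bounded on compact subsets of $\G\setminus\{0\}$, uniformly in $A$.

\subsection{Polynomial approximation}

Let $\PP_m$ be the space of polynomials in $z$ of weighted degree at most $m$, and let $|P|$ be the sum of the moduli of the coefficients of $P$. For $P\in\PP_2$,
\begin{equation}\label{jet}
c^{-1}|P|\le|JP(\xi)|\le c|P|,\qquad |JP-JP(\xi)|\le cr|P|\ \text{ in }B_r(\xi).
\end{equation}
The upper bounds follow from smoothness. For the lower bound, let $P$ be homogeneous of degree $m$. By \eqref{close}, the entries of $JP(\xi)$ of weight less than $m$ vanish, and those of weight $m$ equal the corresponding $Y$-derivatives of $P$. The latter determine $P$, since $Y_0$ and the $[Y_i,Y_j]$ span the second layer. Thus $P\mapsto JP(\xi)$ is block triangular, with injective diagonal blocks independent of $\xi$.

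In particular $X_iz_j(\xi)=\delta_{ij}$ for $1\le i,j\le q$, and $\HH_\lambda(z_1^2)(\xi)=2a_{11}(\xi)$. If $\sigma$ is $r$-admissible and $\sigma(0)\in B_r(\xi)$, then $\sigma$ stays in $B_{cr}(\xi)$, where $X_iz_j=\delta_{ij}+O(r)$ and $X_0z_j=O(1)$. Hence
\begin{equation}\label{curve}
z_j(\sigma(1))-z_j(\sigma(0))=\int_0^1\alpha_j\,ds+O(r^2),\qquad 1\le j\le q.
\end{equation}
An element of $\PP_1$ has the form $\ell=\ell(0)+\nabla\ell\cdot(z_1,\dots,z_q)$ and satisfies $\|\HH\ell\|_\omega\le c|\nabla\ell|$. By \eqref{taylor} and \eqref{curve}, if $0<\gamma<2$ and $\|\varphi\|_{\CC_X^\gamma}\le1$, there is $\ell\in\PP_1$ with
\begin{equation}\label{affine}
|\varphi-\ell|\le cr^\gamma,\qquad|\HH\ell|\le c\qquad\text{in }\overline{B_r(\xi)}.
\end{equation}

\section{Estimates for non-divergence operators of H\"ormander type}

Throughout this section $1<p<\infty$. We rely on the $L^p$ estimate of Rothschild and Stein, in the form proved in \cite[Theorem 2.2]{BZ}. For $W'\subset\subset W$ and constant $A$ as in \eqref{ell}, it gives
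\begin{equation}\label{BZ}
\|v\|_{\SX^p_X}\le c\Big(\Big\|\sum A_{ij}X_iX_jv+X_0v\Big\|_{L^p}+\|v\|_{L^p}\Big),\qquad v\in C_0^\infty(W'),
\end{equation}
with $c$ independent of $A$.

\begin{lemma}\label{Lp}
If $v\in\SX^p_X(B_r(\xi))$, then
\[
r^{-1}\sum_{i=1}^q\|X_iv\|_{p,r/2}+\|Jv\|_{p,r/2}\le c\big(r^{-2}\|v\|_{p,r}+\|\HH_\lambda v\|_{p,r}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. Rescale at $(\xi,r)$, and let $\|\cdot\|$ be the norm of $L^p(\BB_1)$. Fix $\chi\in C_0^\infty(\BB_1)$ with $0\le\chi\le1$ and $\chi=1$ on $\BB_{1/2}$. Put
\[
T=\sum_{i,j=1}^q\|\chi^2\hat X_i\hat X_j\hat v\|+\|\chi^2\hat X_0\hat v\|.
\]
The rescaled form of \eqref{BZ}, with $A=a(\xi)$ and applied to $\chi^2\hat v$, gives
\begin{equation}\label{T}
T\le c\Big(\|\hat\HH_\lambda\hat v\|+\omega(cr)T+\sum_{i=1}^q\|\chi\hat X_i\hat v\|+\|\hat v\|\Big).
\end{equation}
Let $F_\tau(z)=e^{\tau\chi(z)\hat X_i}z$ for $0\le\tau\le\eps$. If $\eps$ is small, these maps are diffeomorphisms of $\BB_1$ with Jacobian between $1/2$ and $2$, and $\chi\circ F_\tau\ge\chi/2$. Taylor's formula for $\tau\mapsto\hat v(F_\tau z)$ yields
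\[
\chi|\hat X_i\hat v|\le\eps^{-1}\big(|\hat v|\circ F_\eps+|\hat v|\big)+4\int_0^\eps\big(\chi^2|\hat X_i^2\hat v|\big)\circ F_\tau\,d\tau .
\]
Thus $\|\chi\hat X_i\hat v\|\le c\eps T+c\eps^{-1}\|\hat v\|$. For small $\eps$ and $r_0$, the terms containing $T$ on the right of \eqref{T} can be absorbed. Scaling back gives the lemma.
\end{proof}

\begin{lemma}\label{compact}
Let $\hat X^k$ be the fields rescaled at $(\xi_k,r_k)$, where $r_k\to0$. If $v_k$ and $\hat X_i^kv_k$, $0\le i\le q$, are bounded in $L^p(\BB_{1/2})$, then a subsequence of $v_k$ converges in $L^p(\BB_{1/4})$.
\end{lemma}

\begin{proof}
By the standard proof of Chow's theorem (see \cite{K}), there are indices $i_1,\dots,i_N$ and $\tau^0\in\R^N$ such that
\[
F(\tau,z)=e^{\tau_NY_{i_N}}\cdots e^{\tau_1Y_{i_1}}z
\]
has invertible $\tau$-differential at $(\tau^0,0)$. Since $F(\tau,z)=z\circ F(\tau,0)$, the same holds at $(\tau^0,z)$ for all $z$. By dilation we may arrange that $|\tau^0|<\eps$, for any given small $\eps$.

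Define $F_k$ in the same way from $\hat X^k$. By \eqref{close}, $F_k\to F$ with all derivatives. Let $\phi\ge0$ be smooth, of integral one, and supported in a sufficiently small ball about $\tau^0$ contained in $\{|\tau|<\eps\}$. Put
\[
\bar v_k(z)=\int v_k(F_k(\tau,z))\phi(\tau)\,d\tau .
\]
For large $k$ we may take $F_k(\tau,z)$ as the variable of integration, which shows that $\bar v_k$ is bounded in $C^1(\overline{\BB_{1/4}})$. The flows have bounded Jacobians, so integration along them gives $\|\bar v_k-v_k\|_{L^p(\BB_{1/4})}\le C\eps$, with $C$ independent of $k$ and $\eps$. Hence $\{v_k\}$ is totally bounded in $L^p(\BB_{1/4})$.
\end{proof}

\begin{lemma}\label{step}
There are $\theta\in(0,1/8)$ and $\eps_0,c_0>0$ with the following property. If $r\le r_0$, $v\in\SX^p_X(B_r(\xi))$ and
\[
r^{-2}\|v\|_{p,r}\le E,\qquad\|\HH_\lambda v\|_{p,r}\le\eps_0E,
\]
then there is $R\in\PP_2$ such that
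\[
\HH_\lambda R(\xi)=0,\qquad|R\circ\delta_r|\le c_0r^2E,\qquad(\theta r)^{-2}\|v-R\|_{p,\theta r}\le E/2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $L_Av=0$ in $\BB_{1/4}$ and $\|v\|_{L^p(\BB_{1/4})}\le|\BB_1|^{1/p}$. Let $R\in\PP_2$ be the part of the Taylor series of $v$ at $0$ of weighted degree at most two. By homogeneity, $L_AR=L_Av(0)=0$. By \eqref{hypo}, $|R|\le c$ and $|v-R|\le c\theta^3$ in $\BB_\theta$. Take $c_0=c+1$, and fix $\theta$ with $c\theta\le1/4$.

Assume that, with these constants, the lemma fails for all $\eps_0$ and $r_0$. After rescaling and dividing by $r^2E$, we obtain counterexamples $v_k$ for admissible operators $\hat\HH^k_\lambda$, rescaled at $(\xi_k,r_k)$, with
\[
r_k\to0,\qquad\|v_k\|_{p,1}\le1,\qquad\|\hat\HH^k_\lambda v_k\|_{p,1}\to0 .
\]
By Lemma \ref{Lp}, the rescaled derivatives of $v_k$ of weight at most two are bounded in $L^p(\BB_{1/2})$. Along a subsequence, the leading coefficients converge uniformly to a constant matrix $A$ and, by Lemma \ref{compact}, $v_k\to v$ in $L^p(\BB_{1/4})$. By \eqref{close}, the derivatives converge weakly to the corresponding $Y$-derivatives of $v$. So $L_Av=0$.

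Let $R$ be as in the first paragraph. Since $\hat\HH^k_\lambda R(0)\to0$, there are $\tau_k\to0$ such that $R_k=R+\tau_kz_1^2$ satisfies $\hat\HH^k_\lambda R_k(0)=0$. For large $k$ we have $|R_k|\le c_0$ and $\|v_k-R_k\|_{p,\theta}\le\theta^2/2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Theorem \ref{T3} follows from part a) of the next proposition, with $\lambda=0$ and $r=r_0$.

\begin{proposition}\label{key}
Let $1<p<\infty$, $\lambda\ge0$ and $r\le r_0$. Let $u\in\SX^p_X(B_r(\xi))$ satisfy $\HH_\lambda u=f$ a.e.\ in $\{|Ju|>K\}$, and put $M=r^{-2}\|u\|_{p,r}+K+\|f\|_\omega$. Then:
\begin{itemize}
\item[a)] $r^{-2}|u|+|Ju|\le cM$ a.e.\ in $B_{r/c}(\xi)$;
\item[b)] for each $\rho\le r/c$ there is $\ell\in\PP_1$ with $|u-\ell|\le cM\rho^2$ a.e.\ in $B_\rho(\xi)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $M=1$. Let $Z=\{|Ju|\le K\}$. Then
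\begin{equation}\label{defect}
|\HH_\lambda u-f|\le c\chi_Z\quad\text{a.e.}
\end{equation}
Put $r_k=\theta^kr$, $\omega_k=\omega(cr_k)$ and $\varpi=\sum_k\omega_k$. By \eqref{dini}, $\varpi\to0$ as $r_0\to0$. The constants in Steps 1--3 do not increase when $r_0$ is decreased.

\medskip\noindent\textbf{Step 1.} We construct $P_k\in\PP_2$ with $\HH_\lambda P_k(\xi)=f(\xi)$, and we write
\[
m_k=|JP_k(\xi)|,\qquad E_k=\max\big\{r_k^{-2}\|u-P_k\|_{p,r_k},\ \eps_0^{-1}\|\HH_\lambda(u-P_k)\|_{p,r_k}\big\}.
\]
Let $P_0=f(\xi)z_1^2/(2a_{11}(\xi))$, so that $m_0+E_0\le c$. Given $P_k$, apply Lemma \ref{step} to $u-P_k$ in $B_{r_k}(\xi)$, with $E=E_k$, and set $P_{k+1}=P_k+R$. Then
\begin{equation}\label{A}
m_{k+1}\le m_k+cE_k,\qquad|P_{k+1}(\xi)-P_k(\xi)|\le cr_k^2E_k,
\end{equation}
and the first entry in the definition of $E_{k+1}$ is at most $E_k/2$.

The function $f-\HH_\lambda P_{k+1}$ vanishes at $\xi$. By \eqref{dini} and \eqref{jet}, it is bounded by $c\omega_k(1+m_{k+1})$ in $B_{r_k}(\xi)$. In view of \eqref{defect} and \eqref{A}, the second entry in the definition of $E_{k+1}$ is therefore at most
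\begin{equation}\label{second}
c\|\chi_Z\|_{p,r_{k+1}}+c\omega_k(1+m_k+E_k).
\end{equation}
Choose $r_0$ so small that $c\omega_k\le1/4$ in \eqref{second}. Then, for all $k$,
\begin{equation}\label{Bb}
E_{k+1}\le\tfrac12E_k+c+c\omega_km_k .
\end{equation}

\medskip\noindent\textbf{Step 2.} We improve \eqref{Bb} when $m_k$ is large. Let $m_k\ge4$. By \eqref{jet}, for small $r_0$ we have
\[
|J(u-P_k)|\ge m_k-cr_km_k-1\ge m_k/2\qquad\text{in }Z\cap B_{r_k}(\xi).
\]
Since $r_{k+1}=\theta r_k\le r_k/2$, Lemma \ref{Lp} gives
\[
\|\chi_Z\|_{p,r_{k+1}}\le\frac2{m_k}\|J(u-P_k)\|_{p,r_{k+1}}\le\frac{cE_k}{m_k}.
\]
Hence there is a constant $M_0\ge\max\{4,m_0\}$ such that the first term of \eqref{second} is at most $E_k/4$ whenever $m_k\ge M_0$. Consequently
\begin{equation}\label{Cc}
E_{k+1}\le\tfrac12E_k+c\omega_km_k\qquad\text{if }m_k\ge M_0 .
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $m_k+E_k\le c$ for all $k$. Fix $k_0$, and let $\mu=\max_{k\le k_0}m_k=m_l$ with $l\le k_0$. By \eqref{Bb},
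\begin{equation}\label{Ebound}
E_k\le c(1+\varpi\mu)\qquad\text{for }k\le k_0 .
\end{equation}
If $\mu>M_0$, let $j$ be the largest index less than $l$ with $m_j\le M_0$. Summing \eqref{Cc} over $j<k<l$, we find
\[
\sum_{k=j+1}^lE_k\le2E_{j+1}+c\varpi\mu .
\]
By \eqref{A} and \eqref{Ebound},
\[
\mu\le M_0+c\sum_{k=j}^{l-1}E_k\le c+c\varpi\mu .
\]
If $r_0$ is so small that $c\varpi\le1/2$, then $\mu\le c$. This bound does not depend on $k_0$, and \eqref{Ebound} gives the bound for $E_k$.

\medskip\noindent\textbf{Step 4.} By Step 3, \eqref{jet} and \eqref{A}, we have $|P_k|\le c$ and $|P_k(\xi)|\le cr^2$. Using Lemma \ref{Lp} for $u-P_k$, we obtain
\[
\|Ju\|_{p,r_k/2}\le c,\qquad\limsup_{k\to\infty}\|u\|_{p,r_k}\le cr^2 .
\]
This proves the inequality in a) at $\xi$, if $\xi$ is a Lebesgue point of $Ju$. For $\eta\in B_{r/c}(\xi)$ we have $B_{r/c}(\eta)\subset B_r(\xi)$, and the same argument applies in that ball. This proves a).

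For b), let $\ell_k$ be the part of $P_k$ of degree at most one. Then $|\ell_k|\le c$ and $\|u-\ell_k\|_{p,r_k}\le cr_k^2$. The function $u-\ell_k$ satisfies the hypothesis of the proposition in $B_{r_k}(\xi)$, with $K+c$ and $f-\HH_\lambda\ell_k$ in place of $K$ and $f$. By a), $|u-\ell_k|\le cr_k^2$ a.e.\ in $B_{r_k/c}(\xi)$. It remains to choose $k$ with $r_{k+1}<c\rho\le r_k$.
\end{proof}

\section{Estimates for the obstacle problem}

\subsection{The Dirichlet problem in a lens}

Write $z=(z_1,z')$ and, for a small fixed $\kappa>0$, put
\[
\mathcal O=\{z:\ |z_1|+\kappa|z'|^2<\kappa\},\qquad O=O_r(\xi)=\Theta_\xi^{-1}(\delta_r\mathcal O).
\]
The set $\mathcal O$ is convex, and $B_{r/c}(\xi)\subset O\subset B_r(\xi)$.

Let $\HH^k$ be obtained from $\HH$ by mollifying the coefficients. These operators satisfy \eqref{ell} and \eqref{dini} with the same constants. Taking the square root of the mollified matrix, we can write $\HH^k$ as a sum of squares plus a drift, with smooth vector fields that span the same module as $X$. By \cite{H}, $\HH^k-\lambda$ and its adjoint are hypoelliptic.

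We construct barriers in the rescaled variables. Given $z^0\in\partial\mathcal O$, choose the sign so that $\pm z_1^0\ge0$, and let
\[
\psi(z)=\pm z_1+\kappa|z'|^2-\kappa-\kappa|z-z^0|^2 .
\]
Then $\psi(z^0)=0$ and $\psi<0$ elsewhere in $\overline{\mathcal O}$. By \eqref{close}, $|\hat X_1\psi|\ge1/2$ in $\overline{\mathcal O}$ if $\kappa$ and $r_0$ are small. We have
\[
\hat\HH(1-e^{\mu\psi})=-e^{\mu\psi}\Big(\mu^2\sum\hat a_{ij}\hat X_i\psi\,\hat X_j\psi+\mu\hat\HH\psi\Big).
\]
So for a large fixed $\mu$, a fixed positive multiple $w_{z^0}$ of $1-e^{\mu\psi}$ satisfies $\hat\HH w_{z^0}\le-1$. The same holds for $\hat\HH^k+\eps\Delta$, for all $k$ and $0\le\eps\le1$. Scaling back one of these barriers, we get a smooth function $\beta$ with
\begin{equation}\label{beta}
0\le\beta\le cr^2,\qquad\HH\beta\le-1,\qquad\HH^k\beta\le-1\qquad\text{in }O .
\end{equation}
By \eqref{max} and \eqref{beta}, the weak maximum principle holds for smooth solutions in $O$.

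\begin{lemma}\label{dir}
Let $\lambda\ge0$, $F\in C^\infty(\overline O)$ and $\phi\in C(\partial O)$. There is a unique $v_k\in C^\infty(O)\cap C(\overline O)$ with $(\HH^k-\lambda)v_k=F$ in $O$ and $v_k=\phi$ on $\partial O$. Along a subsequence, $v_k\to v$ uniformly in $\overline O$ and $\HH_\lambda v_k\to F$ locally uniformly in $O$. Moreover $v\in\SX^\infty_{X,loc}(O)$ and $\HH_\lambda v=F$ a.e.
\end{lemma}

\begin{proof}
Rescale, and add $\eps\Delta$ to the operator. The resulting uniformly elliptic problem in the convex set $\mathcal O$ has a classical solution $v_{k,\eps}$, see \cite[Theorem 6.13]{GT}. By the maximum principle, for each $z^0\in\partial\mathcal O$ and $\tau>0$ there is $C$, independent of $k$ and $\eps$, such that
\begin{equation}\label{barrier}
|v_{k,\eps}-\hat\phi(z^0)|\le\tau+Cw_{z^0}\qquad\text{in }\mathcal O .
\end{equation}
A weak-$*$ limit as $\eps\to0$ is a distributional solution, and hence smooth. It satisfies \eqref{barrier}, so it attains the boundary values. This gives $v_k$, and uniqueness follows from the maximum principle.

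By Proposition \ref{key} with $K=0$, applied in small balls, $Jv_k$ is locally bounded in $O$ uniformly in $k$. So the $v_k$ are locally equi-Lipschitz with respect to $d$. Together with \eqref{barrier}, this gives a uniformly convergent subsequence. Also $(\HH-\HH^k)v_k\to0$ locally uniformly, and $Jv_k\to Jv$ locally weak-$*$. The remaining assertions follow.
\end{proof}

When $\lambda=0$ and $F=0$ we write $h_k$ and $h$ for $v_k$ and $v$, and we call $h$ an \emph{$\HH$-harmonic extension} of $\phi$.

\begin{lemma}\label{comp}
Let $h$ be an $\HH$-harmonic extension in $O=O_r(\xi)$, and let $M\ge0$.
\begin{itemize}
\item[a)] If $U\subset O$ is open, $w\in C(\overline U)$ and $\HH w\ge-M$ in $U$ in the viscosity sense, then
\[
w-h\le\max_{\partial U}(w-h)+cMr^2\quad\text{in }U.
\]
\item[b)] In the setting of Theorem \ref{T2}, if $w\in C^\infty(\overline O)$ and $\HH w\ge-M$, then
\[
w-h\le\max_{\partial O\cap\{t\le0\}}(w-h)+cMr^2\quad\text{in }\overline O\cap\{t\le0\}.
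\]
\end{itemize}
The corresponding statements for $\HH w\le M$ follow by changing signs.
\end{lemma}

\begin{proof}
Let $M'>M$, and suppose that the maximum of $w-h-M'\beta$ over $\overline U$ is not attained on $\partial U$. Then for large $k$ the function $w-h_k-M'\beta$ has a maximum at a point of a fixed compact subset of $U$. There
\[
-M\le\HH(h_k+M'\beta)\le o(1)-M',
\]
which is impossible. Now a) follows from \eqref{beta}. The proof of b) is the same, using the one-sided form of \eqref{max}.
\end{proof}

\subsection{Strong solutions and viscosity solutions}

The first lemma shows that strong solutions of \eqref{obs} are viscosity solutions. Escauriaza and Montaner \cite{EM} used bounded adjoint solutions in a similar way to handle $W^{2,1}$ solutions of elliptic equations with Dini coefficients.

\begin{lemma}\label{bony}
If $v\in\SX^1_{X,loc}$ and $F$ are continuous and $\HH v\ge F$ a.e., then $\HH v\ge F$ in the viscosity sense.
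\end{lemma}

\begin{proof}
Suppose not. After subtracting a test function, $|\cdot-\xi|^4$ and a constant, we may assume the following. There are a lens $O=O_r(\xi)$ and a Euclidean ball $V\subset\subset O$ about $\xi$ such that $\HH v\ge0$ a.e.\ in $V$ and
\[
v(\xi)>0>\max_{\partial V}v .
\]

\medskip\noindent\textbf{Step 1.} For $\phi\in C_0^\infty(O)$, let $G_k\phi$ solve $\HH^kG_k\phi=-\phi$ in $O$ with zero boundary values. The functional $\phi\mapsto\int_OG_k\phi$ is linear and positive, and by \eqref{beta} it is bounded by $c\sup|\phi|$. So it is given by a measure $m_k\ge0$ of mass at most $c$. By uniqueness, $G_k\HH^kw=-w$ for $w\in C_0^\infty(O)$. Hence
\begin{equation}\label{adj}
\int m_k\,\HH^kw=-\int w,\qquad w\in C_0^\infty(O),
\end{equation}
and $m_k$ is a smooth function by hypoellipticity.

\medskip\noindent\textbf{Step 2.} We claim that $\sup_Vm_k$ is bounded independently of $k$. Let $V\subset\subset V'\subset\subset O$ and $\eta\in V'$, and let $A$ be the leading matrix of $\HH^k$ at $\eta$. Fix $\zeta\in C_0^\infty(\BB_1)$ with $\zeta=1$ on $\BB_{1/2}$, and define
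\[
\phi=(\zeta-\zeta\circ\delta_2)\Gamma_A,\qquad\psi=L_A\big((\zeta-1)\Gamma_A\big).
\]
Both functions lie in $C_0^\infty(\BB_1)$, with bounds uniform in $A$. The distribution $L_A(\zeta\Gamma_A)$ equals $\psi$ minus the unit mass at $0$. Therefore $\int\psi=1$ and, by homogeneity, $L_A\phi=\psi-2^Q\psi\circ\delta_2$.

In the coordinates $\Theta_\eta$, put $\phi_\rho=\rho^{2-Q}\phi\circ\delta_{1/\rho}$ and $\psi_\rho=\rho^{-Q}\psi\circ\delta_{1/\rho}$. By \eqref{dini} and \eqref{close},
\[
\big|\HH^k\phi_\rho-(\psi_\rho-\psi_{\rho/2})\big|\le c\,\omega(c\rho)\rho^{-Q}\chi_{B_\rho(\eta)} .
\]
If $B_\rho(\eta)\subset V'$, then \eqref{adj} with $w=\phi_\rho$ gives
\[
\Big|\int m_k\psi_\rho-\int m_k\psi_{\rho/2}\Big|\le c\rho^2+c\,\omega(c\rho)\sup_{B_\rho(\eta)}m_k .
\]
As $\rho\to0$, $\int m_k\psi_\rho$ tends to $m_k(\eta)$ times the Jacobian of $\Theta_\eta^{-1}$ at $0$, which is bounded below. Summing over dyadic radii and using $\int m_k\le c$, we obtain
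\[
m_k(\eta)\le c\rho^{-Q}+c\,\omega^*(\rho)\sup_{B_\rho(\eta)}m_k,\qquad\omega^*(\rho)=\sum_{j\ge0}\omega(c2^{-j}\rho).
\]
Let $S=\sup_{\eta\in V'}d(\eta,\partial V')^Qm_k(\eta)$, which is finite. Take $\rho=\eps\,d(\eta,\partial V')$, with $\eps$ so small that $d(\cdot,\partial V')\ge d(\eta,\partial V')/2$ in $B_\rho(\eta)$. Then
\[
S\le c\eps^{-Q}+c\,\omega^*(c\eps)S .
\]
By \eqref{dini} the last term can be absorbed for small $\eps$, and the claim follows.

\medskip\noindent\textbf{Step 3.} Let $v_k$ be mollifications of $v$. Then $v_k\to v$ uniformly in $\overline V$ and $\HH^kv_k\to\HH v$ in $L^1(V)$. Let $\Upsilon$ be smooth and convex, with $\Upsilon=0$ on $(-\infty,0]$, $\Upsilon>0$ on $(0,\infty)$, and $0\le\Upsilon'\le1$. For large $k$ we have $w_k=\Upsilon(v_k)\chi_V\in C_0^\infty(V)$. By convexity, $\HH^kw_k\ge-(\HH^kv_k)_-$ in $V$. By \eqref{adj} and Step 2,
\[
\int_V\Upsilon(v_k)\le\sup_Vm_k\int_V(\HH^kv_k)_-\longrightarrow0 .
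\]
This contradicts $v(\xi)>0$.
\end{proof}

The converse is obtained by a resolvent, or Yosida, approximation.

\begin{lemma}\label{yos}
Let $u$ be continuous in an open set.
\begin{itemize}
\item[a)] If $-M\le\HH u\le M$ in the viscosity sense, then $u\in\SX^2_{X,loc}$ and $|\HH u|\le M$ a.e.
\item[b)] If $f$ is continuous and $\HH u=f$ in the viscosity sense, then $\HH u=f$ a.e.
\end{itemize}
\end{lemma}

\begin{proof}
a) Take a lens $O$ whose closure lies in the open set. For $\lambda\ge1$, choose a smooth $u_\lambda$ with $|u-u_\lambda|\le\lambda^{-2}$ in $\overline O$. Let $v_k$ and $v$ be given by Lemma \ref{dir}, with $F=-\lambda u_\lambda$ and $\phi=u$.

Suppose that $\max(u-v)>0$. For large $k$, the function $u-v_k$ has a maximum at a point of a fixed compact subset of $O$, and there $\HH v_k\ge-M$. Letting $k\to\infty$, we find a maximum point of $u-v$ at which $\lambda(v-u_\lambda)\ge-M$. Thus $\lambda(u-v)\le M+1/\lambda$ in $O$. The lower bound is proved in the same way. Therefore
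\[
|u-v|\le\frac{M+1}\lambda,\qquad|\HH v|=\lambda|v-u_\lambda|\le M+\frac2\lambda\quad\text{a.e.}
\]
By Lemma \ref{Lp}, applied to $\HH$, the functions $v$ remain bounded in $\SX^2_{X,loc}(O)$ as $\lambda\to\infty$. This proves a).

b) Given $\xi$ and $\eps>0$, let $P$ be the multiple of $z_1^2$ with $\HH P(\xi)=f(\xi)$. Near $\xi$ we have $|\HH P-f|\le\eps$, and hence $|\HH(u-P)|\le\eps$ in the viscosity sense. By a), $|\HH u-f|\le2\eps$ a.e.\ near $\xi$. Since $\xi$ and $\eps$ are arbitrary, b) follows.
\end{proof}

\subsection{Approximation of the solution}

From now on $u$ is as in Theorem \ref{T1} or Theorem \ref{T2}. By Lemma \ref{bony} it is a viscosity solution. We treat both theorems together. In the case of Theorem \ref{T1}, the set $\{t\le0\}$ is understood to be empty, $\{t>0\}$ is the whole domain, and all references to $g$ are void. We normalize so that the sum of norms on the right of the estimate to be proved is at most one. The coincidence set is the relatively closed set
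\[
\FF=\{t\le0\}\cup\{t>0,\ u=\varphi\}.
\]

\begin{lemma}\label{approx}
Let $0<\gamma<2$, and let $h$ be an $\HH$-harmonic extension of $u|_{\partial O}$ to $O=O_r(\xi)$. Then $|u-h|\le c\,e(r)$ in $O$, where $e(r)=r^2$ if $B_r(\xi)\cap\FF=\emptyset$ and $e(r)=r^\gamma$ otherwise.
\end{lemma}

\begin{proof}
If $B_r(\xi)\cap\FF=\emptyset$, then $|\HH u|\le1$ in $O$ in the viscosity sense, and Lemma \ref{comp} a) applies.

In general, let $\ell_\varphi$ and $\ell_g$ be given by \eqref{affine}. On $\partial O\cap\{t\le0\}$ we have $h=g$, so $|h-\ell_g|\le cr^\gamma$ there. By Lemma \ref{comp} b), such a bound holds in all of $\overline O\cap\{t\le0\}$. Hence $|u-h|\le cr^\gamma$ in that set. With $O^+=O\cap\{t>0\}$, it follows that
\begin{equation}\label{bdry}
|u-h|\le cr^\gamma\qquad\text{on }\partial O^+ .
\end{equation}
We now use Lemma \ref{comp} a) three times.

First, $\HH u\le1$ in $O^+$, so \eqref{bdry} gives $u\ge h-cr^\gamma$ in $O^+$.

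Second, on $\partial O^+$ we have $\ell_\varphi\le u+cr^\gamma\le h+cr^\gamma$. Since $|\HH\ell_\varphi|\le c$, we get $\ell_\varphi\le h+cr^\gamma$ in $O^+$, and hence $\varphi\le h+cr^\gamma$ in $O^+$.

Third, let $U=O^+\cap\{u>\varphi\}$. By \eqref{bdry} and the second point, $u\le h+cr^\gamma$ on $\partial U$ and on $O^+\setminus U$. Since $\HH u\ge-1$ in $U$, a bound of the same form holds in $U$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Approximation by affine functions}

Let $0<\gamma<2$ and fix $\xi$. Define
\[
\Phi(r)=\min_{\ell\in\PP_1}\sup_{B_r(\xi)}|u-\ell| .
\]
Let $\ell_r$ be a minimizer and put $s(r)=|\nabla\ell_r|$. The function $\Phi$ is nondecreasing, and for any fixed $\vartheta\in(0,1)$ we have
\begin{equation}\label{slope}
s(r)\le c/r,\qquad|\nabla\ell_r-\nabla\ell_\rho|\le c(\vartheta)\,\Phi(r)/r\quad\text{for }\vartheta r\le\rho\le r .
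\end{equation}

Let $h$ be as in Lemma \ref{approx}. In $B_{r/c}(\xi)\subset\subset O_r(\xi)$, the function $h-\ell_r$ is bounded by $\Phi(r)+ce(r)$. It solves $\HH(h-\ell_r)=-\HH\ell_r$, where $\|\HH\ell_r\|_\omega\le cs(r)$. Apply Proposition \ref{key} b) to it, with $p=2$ and $K=\lambda=0$. For all small $\vartheta$ we get
\[
\Phi(\vartheta r)\le c\vartheta^2\big(\Phi(r)+e(r)+r^2s(r)\big)+ce(r),
\]
with $c$ independent of $\vartheta$. Put $\gamma'=\max\{\gamma,3/2\}<2$, and fix $\vartheta$ so small that
\begin{equation}\label{rec}
\Phi(\vartheta r)\le\tfrac12\vartheta^{\gamma'}\Phi(r)+cr^2s(r)+ce(r).
\end{equation}

Suppose that the last two terms of \eqref{rec} are at most $cr^\nu$, where $\nu\le\gamma'$. Then $\Psi(r)=r^{-\nu}\Phi(r)$ satisfies $\Psi(\vartheta r)\le\Psi(r)/2+c$, and so $\Psi$ is bounded. By \eqref{slope} we may take $\nu=\min\{\gamma,1\}$. If $\gamma\ge1$, this gives $\Phi(r)\le cr$, and summation of \eqref{slope} gives
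\begin{equation}\label{log}
s(r)\le c(1+|\log r|).
\end{equation}
We may then take $\nu=\gamma$. Thus in all cases
\begin{equation}\label{Phi}
\Phi(r)\le cr^\gamma,\qquad r\le r_0 .
\end{equation}
We shall also use the obvious bound
\begin{equation}\label{osc}
\sup_{B_r(\xi)}|u-u(\xi)|\le2\Phi(r)+crs(r).
\end{equation}

\subsection{Proof of i) when $\gamma\ne1$}

If $\gamma<1$, then \eqref{slope} and \eqref{Phi} give $s(r)\le cr^{\gamma-1}$. The assertion follows from \eqref{osc}.

If $\gamma>1$, the same inequalities show that $\nabla\ell_r$ tends to a limit $G(\xi)$ as $r\to0$, with $|G(\xi)|\le c$ and $|\nabla\ell_r-G(\xi)|\le cr^{\gamma-1}$. Hence
\[
\Big|u-u(\xi)-\sum_{j=1}^qG_j(\xi)z_j\Big|\le cr^\gamma\qquad\text{in }B_r(\xi).
\]
By \eqref{curve}, $G_j(\xi)=X_ju(\xi)$ and \eqref{taylor} holds for small $r$. This proves the assertion.

\subsection{Proof of i) when $\gamma=1$}

By \eqref{Phi} and \eqref{osc}, it suffices to show that $s(r)\le c$. By \eqref{slope} we need only consider small $r$.

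\medskip\noindent\textbf{Case 1:} there is a point $\eta\in B_r(\xi)\cap\FF$. For $1\le i\le q$, the points $\eta_\pm=e^{\pm rX_i}\eta$ lie in $B_{c_1r}(\xi)$ for a fixed $c_1\geq1$. In the setting of Theorem \ref{T2} they lie on the same time level as $\eta$. So either $u(\eta)=\varphi(\eta)$ and $u(\eta_\pm)\ge\varphi(\eta_\pm)$, or $u=g$ at all three points. In both cases
\[
u(\eta_\pm)-u(\eta)\ge-r .
\]
Let $\ell=\ell_{c_1r}$. By \eqref{Phi}, $\ell(\eta_\pm)-\ell(\eta)\ge-cr$. By \eqref{curve},
\[
\ell(\eta_\pm)-\ell(\eta)=\pm r(\nabla\ell)_i+O\big(r^2s(c_1r)\big).
\]
Thus $s(c_1r)\le c+crs(c_1r)$, and the last term is bounded by \eqref{slope}. Using \eqref{slope} once more, we get $s(r)\le c$.

\medskip\noindent\textbf{Case 2:} $B_r(\xi)\cap\FF=\emptyset$. Let $r_*\in[r,r_0]$ be the largest radius with $B_{r_*}(\xi)\cap\FF=\emptyset$. Then $s(r_*)\le c$. Indeed, this follows from \eqref{slope} if $r_*$ is comparable to $r_0$, and otherwise from Case 1 at the radius $2r_*$ together with \eqref{slope}.

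For $\rho\le r_*$ we have $e(\rho)=\rho^2$. So \eqref{rec} and \eqref{log} give
\[
\Phi(\vartheta\rho)\le\tfrac12\vartheta^{3/2}\Phi(\rho)+c\rho^{3/2}.
\]
Since $\Phi(r_*)\le cr_*$, it follows that $\Phi(\rho)/\rho\le c(\rho/r_*)^{1/2}$ for $\rho\le r_*$. Summing \eqref{slope} over the scales between $r$ and $r_*$, we obtain $s(r)\le s(r_*)+c\le c$.

\subsection{Proof of ii)}

We claim that $-c\le\HH u\le c$ in the viscosity sense, also across $\{t=0\}$. The upper bound in $\{t>0\}$, and both bounds outside $\FF$, hold by the definition of a solution.

Let $u-\phi$ have a local maximum at $\eta\in\FF$, with $\phi$ smooth. Adding $|\cdot-\eta|^4$ to $\phi$, we may assume that the maximum is strict. If $t(\eta)>0$, then $\varphi-\phi$ has a strict local maximum at $\eta$. The mollifications $\varphi_k$ of $\varphi$ converge locally uniformly and satisfy $|J\varphi_k|\le c$. So $\varphi_k-\phi$ has local maxima at points $\eta_k\to\eta$, and \eqref{max} gives
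\[
\HH\phi(\eta_k)\ge\HH\varphi_k(\eta_k)\ge-c .
\]
Hence $\HH\phi(\eta)\ge-c$.

If $t(\eta)\le0$, then $g-\phi$ has a strict local maximum at $\eta$ relative to $\{t\le0\}$. The same argument applies, with the mollifications of $g$ and the one-sided form of \eqref{max}. Local minima at points of $\{t\le0\}$ are handled symmetrically. This proves the claim.

By Lemma \ref{yos}, $u\in\SX^2_{X,loc}$ and $\HH u=f$ a.e.\ outside $\FF$. At almost every point of $\FF$, $Ju$ equals $J\varphi$ or $Jg$, so $|Ju|\le1$ there. Proposition \ref{key} a), with $p=2$, $K=1$ and $\lambda=0$, now gives $|Ju|\le c$ locally. This completes the proof of Theorems \ref{T1} and \ref{T2}.\hfill$\Box$

\section{Sharpness and open problems}

The conclusions cannot be improved, even for the Laplacian in $\R^n$ with $n\ge2$. For $0<\gamma<2$, the superharmonic function $u=\varphi=-|x|^\gamma$ solves \eqref{obs} with $f=0$, and it has no regularity of order higher than $\gamma$. The function $u=(x_1)_+^2/2$ solves \eqref{obs} with $\varphi=0$ and $f=1$, and its second derivatives are discontinuous. It is also classical that mere continuity of $f$ does not give bounded second derivatives, even without an obstacle.

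Several questions are not treated here. We have not addressed existence of solutions, or regularity at the lateral boundary. We expect that continuity of $a_{ij}$ is enough for viscosity solutions when $\gamma<2$, but our proof uses \eqref{dini}. Finally, the regularity of the free boundary under \eqref{hor} alone remains open, to our knowledge. For recent work on Kolmogorov operators see \cite{N,JKO}.

\end{document}
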